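\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OPT}{\mathrm{OPT}^{\leq T}(H)}
\newcommand{\PH}{p^{\leq T}(H)}
\newcommand{\maxnorm}[1]{\left|#1\right|_{\infty}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Manipulation-Resistant Reputation from a Single Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pairs of users, drawn from a population of size $N$, repeatedly decide whether
to deal with each other. Christiano showed that an efficient protocol lets
every group of honest users earn, over $T$ rounds, within $O(N^{1/3}T^{2/3})$
of what it would earn by keeping to itself. His theorem covers three settings:
transfers, collaborative filtering, and \emph{ex ante} symmetric payoffs.

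We give a short proof of the whole theorem. Our protocol learns one
$N \times N$ matrix and lets two users interact with probability equal to a
ratio of its entries. One argument covers all three settings, and no digital
currency is needed. The regret analysis consists of three elementary lemmas
and relies on no outside result.
\end{abstract}

\section{Introduction}\label{intro}

A reputation system has to learn from reports that may be lies. It cannot
first identify the liars, since a user who complains about every partner may
simply have been unlucky. Christiano \cite{original} showed that
identification is unnecessary: a single protocol can serve \emph{every} group
of users who follow it, almost as well as if that group had shut everyone
else out.

His proof has several layers. An online learner, imported from \cite{local},
predicts $3N \times 3N$ matrices. These drive ``cut'' and ``join'' updates to
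a second matrix, which holds the interaction probabilities. A path-length
argument shows that the second matrix moves slowly, so that a one-round lag
between the two can be removed. This yields a protocol for equal payoffs.
For payoffs that are equal only in expectation, a currency with logarithmic
utilities is added, with a potential argument of its own.

We show that the learner alone suffices, if it is given the right objective.
The regret of a group in one round is a linear function of $hh^{\top}$, where
$h$ is the group's indicator vector. We ask the learner to look for the group
with the \emph{largest} regret, over a semidefinite relaxation of the matrices
$hh^{\top}$. We then choose the interaction probability so that the estimated
regret of the learner's current guess is exactly zero. The learner scores
nothing, and it does nearly as well as any fixed group. So no group has much
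regret.

\subsection{Motivating example}\label{example}

In the favor game of \cite{original}, two random users meet, and a fair coin
selects one of them to be the potential helper. Helping costs $1$ and gives
the other user a noisy benefit with mean $1+\varepsilon$. Both users expect
$\varepsilon/2$ from the meeting, but their realized payoffs are quite
different, and an outsider cannot check either user's account of what
happened.

It is natural to keep track of who owes favors, and then one must prevent
honest users from running out of credit. Our protocol keeps no balances. Each
user just announces their own payoff, and the two announcements are never
checked against each other. If a fraction $\alpha$ of the users are honest
and payoffs are bounded by $\rho$, then after $kN$ rounds the average honest
user has lost only $O(\rho k^{2/3}/\alpha)$ by not knowing who the other
honest users are.

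\section{The model}\label{model}

We use the model of \cite{original}, numbering the rounds from $1$. At the
start of round $t$, nature selects users $x_0^t, x_1^t \in [N]$ and payoffs
$p_0^t, p_1^t \in [-\rho,\rho]$, and announces the users. Its choices may be
random and may depend on the past. Each of the two users accepts or declines.
If both accept, $x_i^t$ receives $p_i^t$; otherwise both receive $0$. A user
sees only the payoff that they themselves receive. When \emph{transfers} are
available, each of the two may then pay the other any nonnegative amount. We
write $q_i^t$ for the net amount that $x_i^t$ gains in the round.

Users can make authenticated broadcasts. They also share a random beacon,
which supplies fresh public coins after nature has made its choices.

A set $H \subseteq [N]$ is \emph{honest} if its members follow the protocol.
The protocol does not know $H$, and the other users may collude and behave
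arbitrarily. The payoff of $H$ and its benchmark are
\[
\PH = \sum_{t \leq T}\ \sum_{i \,:\, x_i^t \in H} q_i^t,
\qquad
\OPT = \sum_{t \leq T \,:\, x_0^t, x_1^t \in H} \left(p_0^t + p_1^t\right).
\]
We write $\E_t$ for expectation conditioned on the pair $x_0^t, x_1^t$ and on
the information available before round $t$.

\section{The results}\label{results}

We prove the main theorem of \cite{original}, with an explicit constant.

\begin{theorem}\label{main}
Suppose that one of the following holds:
\begin{enumerate}
\item Users can make transfers.
\item $p_1^t = 0$ for all $t$ (collaborative filtering).
\item $\E_t[p_0^t] = \E_t[p_1^t]$ whenever $x_0^t, x_1^t \in H$
(\emph{ex ante} symmetry).
\end{enumerate}
Then a randomized polynomial time protocol guarantees, for every honest set
$H$ and every $T$,
\[
\E\left[\OPT - \PH\right] \leq 112\, \rho \sqrt[3]{N T^2}.
\]
\end{theorem}

As in \cite{original}, the protocol knows which condition applies but does
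not know $T$. Under condition~2, $x_1^t$ may be a passive resource that
always accepts and never broadcasts. We divide all payoffs by $\rho$, and
assume from now on that $\rho = 1$.

Section~\ref{protocol} defines the protocol, and Section~\ref{analysis}
proves the regret bound. Section~\ref{time} checks the running time using the
ellipsoid method, which is the only result we use without proof.

\section{The protocol}\label{protocol}

\subsection{The matrix}\label{matrix}

All matrices are real, symmetric and $N \times N$, and $\maxnorm{Y}$ is the
largest absolute value of an entry of $Y$. Define
\[
\K = \left\{ Y \succeq 0 \;:\; 0 \leq Y_{uv} \leq Y_{uu} \leq 1
\text{ for all } u,v \right\},
\qquad
R(Y) = \log\det \frac{I+Y}{2}.
\]
The set $\K$ is compact and convex, and it contains $hh^{\top}$ for every
$h \in \{0,1\}^N$. On $\K$ we have $-N \leq R \leq 0$, because the
eigenvalues of $(I+Y)/2$ are at least $1/2$ and have mean at most $1$.

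Each round $j$ will produce a publicly known linear function $f_j$ on
matrices. Before round $t$, put $m_t = \lceil (t/N)^{1/3} \rceil$, and let
$Z^t$ maximize
\[
F_t(Y) = m_t^2\, R(Y) + \sum_{j<t} f_j(Y)
\]
over $\K$. The users work with a rounded copy $X^t$ of $Z^t$, which satisfies
\begin{equation}\label{rounded}
\frac{1}{m_t} \leq X^t_{uv} \leq X^t_{uu} \leq 1 \quad\text{for all } u,v,
\qquad\qquad
\maxnorm{X^t - Z^t} \leq \frac{2}{m_t}.
\end{equation}
For example, we could raise every entry of $Z^t$ that is below $1/m_t$ to
$1/m_t$. Section~\ref{time} computes a suitable $X^t$ deterministically, so
that all honest users hold the same matrix.

\subsection{One round}\label{round}

Write $a = x_0^t$ and $b = x_1^t$, and omit the other superscripts $t$.
\begin{itemize}
\item The beacon draws a bit $\xi$, which equals $1$ with probability
\[
\sigma = \frac{X_{ab}}{X_{aa}} \quad\text{(condition 2)},
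\qquad\qquad
\sigma = \frac{2X_{ab}}{X_{aa}+X_{bb}} \quad\text{(conditions 1 and 3)}.
\]
By \eqref{rounded}, $1/m_t \leq \sigma \leq 1$. The two users accept if
$\xi = 1$ and decline otherwise.
\item Under condition~1, if $\xi = 1$, each of them pays the other
$(1+\pi)/2$, where $\pi \in [-1,1]$ is the payoff that the payer has just
received.
\item If $\xi = 1$, each $x_i$ broadcasts the report $r_i = \min\{q_i, 1\}$.
Everyone takes $r_i = 0$ if $\xi = 0$, or if $x_i$ fails to broadcast exactly
one number in $[-1,1]$. Under condition~2, everyone always takes $r_1 = 0$.
\item Everyone records the linear function
\[
f_t(Y) = g\, Y_{ab} - r_0 Y_{aa} - r_1 Y_{bb},
\qquad\text{where}\qquad
g = \frac{r_0 X_{aa} + r_1 X_{bb}}{X_{ab}}.
\]
\end{itemize}

\subsection{Outline of the analysis}\label{outline}

The coefficient $g$ is defined so that $f_t(X^t) = 0$, whatever the users
report. The probability $\sigma$ is defined so that $g$ is an unbiased
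estimate of $p_0 + p_1$ when both users are honest. If either is dishonest
then $g$ may be meaningless, but it is multiplied by $h_a h_b = 0$ in
$f_t(hh^{\top})$. The proof therefore has three steps:
\begin{itemize}
\item In expectation, $f_t(hh^{\top})$ is at least the regret of $H$ in round
$t$ (Lemma~\ref{estimate}).
\item $R$ is strongly concave on $\K$ (Lemma~\ref{concave}).
\item Since $f_t(X^t) = 0$, it follows that $\sum_t f_t$ has a small maximum
on $\K$ (Lemma~\ref{potential}).
\end{itemize}

The diagonal of $X$ does the work that wealth does in \cite{original}. When a
user reports a loss, $f_t$ rewards the learner for raising that user's
diagonal entry, and a larger diagonal entry gives the user's later reports
more weight in $g$. These weights belong to the learned matrix, so they need
no separate analysis.

\section{Related work}\label{related}

The theorem is Christiano's, and the learning tools are standard. Our
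contribution is the direct reduction in Section~\ref{round}, which replaces
both the cut-and-join process and the currency.

\textbf{Manipulation-resistant learning:} From \cite{original} we keep the
use of a semidefinite learner, the public coin with importance weighting, and
the idea of equalizing payoffs by transfers. We also use its observation that,
under \emph{ex ante} symmetry, all averages of the two payoffs with weights
fixed in advance have the same expectation.

Christiano later studied collaborative prediction with expert advice
\cite{experts}, starting from a reduction with an expert for each subset of
the users. His dissertation \cite{thesis} applies online local learning to
the space of possible honest sets, and also treats collaborative filtering.
These are the closest precedents for our point of view. Our comparison of
proofs is with the arXiv text \cite{original}. We have not been able to
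consult the full texts of the conference version \cite{colt} or the
dissertation, and we claim no priority for the collaborative filtering case
on its own.

\textbf{Approachability and specialists:} Acting so that the regret vanishes
in a direction chosen by a learner is Blackwell's method \cite{blackwell}, in
the form given by Abernethy, Bartlett and Hazan \cite{abh}. If $X$ were the
moment matrix of a random set, then $X_{ab}/X_{aa}$ would be the probability
that the set contains $b$ given that it contains $a$. This is the rule of
Freund, Schapire, Singer and Warmuth \cite{specialists} for combining
specialists.

\textbf{Online matrix prediction:} Hazan, Kale and Shalev-Shwartz \cite{hks}
used semidefinite relaxations for online collaborative filtering and max-cut.
Christiano \cite{local} removed a logarithmic factor by regularizing with
$\log\det(I+Y)$, and proved strong concavity through Gaussian entropy.
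Awasthi, Charikar, Lai and Risteski \cite{aclr} gave a proof through the
inverse Hessian; see also \cite{mht}. Lemma~\ref{concave} is this known fact,
with a short algebraic proof. Lemma~\ref{potential} is the usual analysis of
follow-the-regularized-leader \cite{shai}, adapted to our setting.

\textbf{Partial feedback:} Seeing a payoff only after accepting is the
``apple tasting'' problem \cite{apple}. We handle it in the standard way, by
forced exploration and importance weighting \cite{exp3}.

\section{Appendix: Analysis of the protocol}\label{analysis}

Fix an honest set $H$ with indicator vector $h$. In the notation of
Section~\ref{round}, its regret in round $t$ is
\[
\Delta_t = h_a h_b\,(p_0+p_1) - h_a q_0 - h_b q_1,
\]
so that $\OPT - \PH = \sum_{t \leq T} \Delta_t$. With
$\beta = X_{aa}/(X_{aa}+X_{bb})$, the definitions of $g$ and $\sigma$ give
\begin{equation}\label{g}
g = \frac{r_0}{\sigma} \quad\text{(condition 2)},
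\qquad\qquad
g = \frac{2}{\sigma}\bigl(\beta r_0 + (1-\beta) r_1\bigr)
\quad\text{(conditions 1 and 3)}.
\end{equation}

\begin{lemma}\label{estimate}
$\E_t[\Delta_t] \leq \E_t\left[f_t(hh^{\top})\right]$.
\end{lemma}

\begin{proof}
We have $f_t(hh^{\top}) = h_a h_b\, g - h_a r_0 - h_b r_1$.

First, $-1 \leq r_i \leq q_i$ for an honest $x_i$, whatever the partner does.
If $\xi = 0$, then $r_i = 0 \leq q_i$. If $\xi = 1$, then $q_i \geq -1$, even
with transfers, since $\pi - (1+\pi)/2 \geq -1$. So the report
$\min\{q_i,1\}$ is valid. (Under condition~2, $r_1 = q_1 = 0$.)

It remains to show that $\E_t[g] = \E_t[p_0+p_1]$ when $a, b \in H$. These
users interact exactly when $\xi = 1$, and $\xi/\sigma$ has mean $1$ even
conditioned on $p_0$ and $p_1$. We apply \eqref{g} under each condition.
\begin{enumerate}
\item The payments leave each user with $r_0 = r_1 = \xi\,(p_0+p_1)/2$, so
$g = (\xi/\sigma)(p_0+p_1)$.
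\item Here $r_0 = \xi p_0$ and $p_1 = 0$, so again
$g = (\xi/\sigma)(p_0+p_1)$.
\item Here $r_i = \xi p_i$. Since $\beta$ is determined by $a$, $b$ and the
earlier rounds,
\[
\E_t[g] = 2\beta\, \E_t[p_0] + 2(1-\beta)\, \E_t[p_1] = \E_t[p_0+p_1].
\qedhere
\]
\end{enumerate}
\end{proof}

\begin{lemma}\label{concave}
For $Y, Z \in \K$,
\[
R(Y) + R(Z) \leq 2R\left(\frac{Y+Z}{2}\right) - \frac{1}{16}\maxnorm{Y-Z}^2.
\]
\end{lemma}

\begin{proof}
Let $A$ be the positive definite square root of $I + (Y+Z)/2$, and define $B$
by $Y - Z = 2ABA$. Then $I+Y = A(I+B)A$ and $I+Z = A(I-B)A$. Both are
positive definite, so the operator norm $\|B\|$ is less than $1$, and
\[
R(Y) + R(Z) - 2R\left(\frac{Y+Z}{2}\right)
= \log\det(I - B^2) \leq -\tr B^2 \leq -\|B\|^2.
\]
Column $u$ of $A$ has squared length $(A^2)_{uu} \leq 2$. Hence each entry of
$2ABA$ has absolute value at most $4\|B\|$.
\end{proof}

The next lemma holds for every sequence of coins and reports. Let
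$L_t = 4\xi/\sigma$. By \eqref{g} and $|r_i| \leq \xi$, the absolute values
of the three coefficients of $f_t$ sum to at most $L_t$.

\begin{lemma}\label{potential}
For every $Y \in \K$,
\[
\sum_{t \leq T} f_t(Y) \leq N m_T^2
+ \sum_{t \leq T} \left( \frac{4L_t^2}{m_t^2} + \frac{2L_t}{m_t} \right).
\]
\end{lemma}

\begin{proof}
Let $\Phi_t = F_t(Z^t)$ be the maximum of $F_t$ on $\K$. Take any $Y \in \K$
and put $d = \maxnorm{Y - Z^t}$. The value of $F_t$ at the midpoint of $Y$
and $Z^t$ is at most $\Phi_t$, so Lemma~\ref{concave} gives
\begin{equation}\label{gap}
F_t(Y) \leq \Phi_t - \frac{m_t^2 d^2}{16}.
\end{equation}
Since $f_t(X^t) = 0$, \eqref{rounded} gives
$f_t(Y) = f_t(Y - X^t) \leq L_t\,(d + 2/m_t)$. Adding the two inequalities
and maximizing over $d$, we get
\begin{equation}\label{step}
F_t(Y) + f_t(Y) \leq \Phi_t + \frac{4L_t^2}{m_t^2} + \frac{2L_t}{m_t}.
\end{equation}
Because $R \leq 0$ and $m_{t+1} \geq m_t$, we have $\Phi_1 \leq 0$ and
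$F_{t+1} \leq F_t + f_t$ on $\K$. So the right side of \eqref{step} also
bounds $\Phi_{t+1}$. By induction,
\[
m_T^2\, R(Y) + \sum_{t \leq T} f_t(Y) = F_T(Y) + f_T(Y)
\leq \sum_{t \leq T} \left( \frac{4L_t^2}{m_t^2} + \frac{2L_t}{m_t} \right).
\]
Finally, $R(Y) \geq -N$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{main}]
Honest users have $q_i \geq -1$, so $\Delta_t \leq 4$. If $T \leq N$, the
regret is therefore at most $4T \leq 4\sqrt[3]{NT^2}$.

Suppose that $T > N$, so that $m_T \leq 2(T/N)^{1/3}$. We have
$\E_t[L_t] = 4$ and $\E_t[L_t^2] = 16/\sigma \leq 16 m_t$. By
Lemma~\ref{estimate}, and Lemma~\ref{potential} with $Y = hh^{\top}$,
\[
\E \sum_{t \leq T} \Delta_t
\;\leq\; N m_T^2 + \sum_{t \leq T} \frac{72}{m_t}
\;\leq\; 4\sqrt[3]{NT^2} + 72\, N^{1/3} \sum_{t \leq T} t^{-1/3}
\;\leq\; 112 \sqrt[3]{NT^2},
\]
where the last step uses $\sum_{t \leq T} t^{-1/3} \leq \frac32 T^{2/3}$.
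\end{proof}

\section{Appendix: Running time}\label{time}

It remains to compute a matrix $X^t$ satisfying \eqref{rounded}. Payoffs,
payments and reports are rational numbers, whose lengths count toward the
input size.

We use the following standard form of the ellipsoid method
\cite[Section~4.3]{gls}. Let $P$ be a convex body with a polynomial time
membership test, a given inner ball of radius $r$, and a given outer ball.
Let $F$ be concave and $\Lambda$-Lipschitz within distance $r$ of $P$, and
computable there to any precision in polynomial time. Then a deterministic
algorithm finds a rational point within distance $\delta$ of some $Y \in P$
with $F(Y) \geq \max_P F - \delta$. Its running time is polynomial in the
dimension and in the encoding lengths of the data, including $\Lambda$ and
$\delta$.

These hypotheses hold for $\K$ and $F_t$, in the Frobenius norm. Membership
in $\K$ is tested by checking the linear constraints and by Gaussian
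elimination. The set $\K$ lies within distance $N$ of $0$, and it contains
the ball of radius $1/4$ around the matrix with $3/4$ on the diagonal and
$1/4$ elsewhere. Within distance $1/4$ of $\K$ we have $I + Y \succeq I/2$,
so we may take $\Lambda = 2m_t^2 N + 4t\, m_t$.

Run the algorithm with $\delta = 1/(64 m_t)$. By \eqref{gap}, each entry of
its output is within $\delta + 4\sqrt{\delta}/m_t \leq 1/m_t$ of the
corresponding entry of $Z^t$. Round each entry to the nearest element of
$\{1/m_t, 2/m_t, \ldots, 1\}$; the error is now at most $2/m_t$. Then replace
each diagonal entry by the maximum of its row. This preserves the error
bound, because each diagonal entry of $Z^t$ is the maximum of its own row.

The resulting matrix $X^t$ satisfies \eqref{rounded}. Its entries have
$O(\log(t+1))$ bits, so the coefficients of all later objectives have
polynomial length. Each round therefore takes polynomial time, which
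completes the proof of Theorem~\ref{main}. \qed

\section{Appendix: Open questions}\label{open}

\begin{description}
\item[The optimal rate:] The lower bound in \cite{original} is
$\Omega(\rho\sqrt{NT})$, and we do not close the gap. In our proof the
exponent $2/3$ comes from the importance weights, whose second moment can be
of order $m_t$. Can an efficient protocol avoid this loss?

\item[Cheaper updates:] A round reads and rewards only three entries of the
matrix, yet we solve a convex program in all of them. Can those three entries
be approximated by a local or distributed computation?
\end{description}

\end{document}
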